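\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial_\infty}
\newcommand{\ngen}{n_{\mathrm{gen}}}
\newcommand{\nlin}{n_{\mathrm{lin}}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{fact}[teo]{Fact}
\newtheorem{setting}[teo]{Setting}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
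\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\title{An optimal simultaneous Abels--Margulis--Soifer lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of representations of a semigroup has the Abels--Margulis--Soifer property if every element becomes uniformly proximal in all of them after multiplication by an element of a fixed finite set. Kassel and Potrie established this property for strongly irreducible proximal real representations together with certain actions on Gromov hyperbolic spaces. We consider arbitrary finite families of linear representations over local fields and of isometric actions on Gromov hyperbolic spaces. We show that such a family has the property if and only if each of its members does, and we characterize the members that do. We also give an optimal bound for the size of the finite set. Up to an explicit finite index, it is one more than the sum of the dimension of the projective Zariski closure, three times the number of actions of general type, and the number of lineal actions.
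\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Abels--Margulis--Soifer property}

Let $V$ be a vector space of finite dimension $\geq2$ over a local field $k$. We give $V$ a Euclidean, Hermitian or sup norm, according as $k$ is $\RR$, $\CC$ or non-Archimedean, and we give $\PP(V)$ the distance $d([v],[w])=\|v\wedge w\|/(\|v\|\|w\|)$. An element $g\in\GL(V)$ is \emph{proximal} if exactly one root of its characteristic polynomial, counted with multiplicity, has maximal absolute value. This \emph{top eigenvalue} lies in $k$, and $g$ has an attracting point $x_g^+$ and a repelling hyperplane $X_g^-$ in $\PP(V)$.

Let $M$ be a Gromov hyperbolic metric space, possibly neither proper nor geodesic, with a basepoint $o$ and a Bourdon metric $d$ on its boundary $\bd M$. An isometry $g$ of $M$ is \emph{proximal} if it is hyperbolic. It then has an attracting point $x_g^+$ and a repelling point $X_g^-$ in $\bd M$.

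In both settings, let $B_g^\eps$ be the set of points at distance $\geq\eps$ from $X_g^-$. For $r\geq\eps>0$, a proximal element $g$ is called \emph{$(r,\eps)$-proximal} if $d(x_g^+,X_g^-)\geq2r$ and $g$ maps $B_g^\eps$ into the closed ball of radius $\eps$ around $x_g^+$ in an $\eps$-Lipschitz way (see \cite{Be,KP}).

Throughout, $\Gamma$ is a semigroup and $I=I_1\sqcup I_2$ is a finite set. We are given representations $\rho_i:\Gamma\to\GL(V_i)$ over local fields $k_i$ for $i\in I_1$, and $\rho_i:\Gamma\to\Isom(M_i)$ for $i\in I_2$, with $V_i$ and $M_i$ as above.

\begin{defi}\label{def:AMS}
The family $(\rho_i)_{i\in I}$ has the \emph{AMS property} if there is $r_0>0$ such that, whenever $r_0\geq r\geq\eps>0$, some finite set $S\subset\Gamma$ satisfies the following: each $\gamma\in\Gamma$ admits $s\in S$ for which all the $\rho_i(\gamma s)$, $i\in I$, are $(r,\eps)$-proximal.
\end{defi}

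Abels, Margulis and Soifer \cite{AMS} proved this property for strongly irreducible real representations containing proximal elements. For a single representation on $V$ their argument uses $(\dim V)^2$ elements. A version over several local fields is recorded in \cite{DGLM}. Hyperbolic spaces were brought in by Kassel and Potrie.

\begin{fact}[{\cite[Th.\,1.5]{KP}}]\label{fact:KP}
Suppose that each $\rho_i(\Gamma)$ contains a proximal element, that the linear representations are real and strongly irreducible, and that no $\rho_i(\Gamma)$, $i\in I_2$, has exactly one global fixed point in $\bd M_i$. Then $(\rho_i)_{i\in I}$ has the AMS property.
\end{fact}

No bound on $\#S$ is stated in \cite{KP}, and the one that comes from the proof is at least quadratic in the number of representations. For groups acting on several hyperbolic spaces, simultaneously hyperbolic elements have been studied since Clay--Uyanik \cite{CU}. Cui and Wan \cite{CW} proved that if each action contains a hyperbolic element, then there is a finite set $S$ such that every $\gamma S$ contains a simultaneously hyperbolic element; their statement involves no uniformity.

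\subsection{A necessary and sufficient condition, and the optimal size of $S$}

Suppose that $i\in I_2$ and that $\rho_i(\Gamma)$ contains a hyperbolic isometry. Every finite invariant subset of $\bd M_i$ consists of fixed points of this isometry. We call $\rho_i$ \emph{of general type}, \emph{focal} or \emph{lineal} according as the union of these subsets has $0$, $1$ or $2$ points. Let $\ngen$ and $\nlin$ be the numbers of actions of general type and of lineal actions in the family.

An \emph{adapted subsemigroup of index $q$} is the kernel $\Gamma_0$ of a homomorphism from $\Gamma$ onto a group of order $q$, such that
\begin{itemize}
\item for $i\in I_1$, the composition factors of $\rho_i|_{\Gamma_0}$ are strongly irreducible;
\item for lineal $\rho_i$, both points of the invariant pair are fixed by $\Gamma_0$.
\end{itemize}
Adapted subsemigroups always exist (Lemma~\ref{lem:adapted}). Fix one, and fix a composition series of each $\rho_i|_{\Gamma_0}$, $i\in I_1$. We say that a factor $(\rho_W,W)$ of this series is \emph{leading} if, for some $b\in\Gamma_0$, the element $\rho_i(b)$ is proximal and its top eigenvalue is an eigenvalue of $\rho_W(b)$. Consider the following conditions, for $i\in I_1$ and $i\in I_2$ respectively.
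\begin{itemize}
\item[(L)] $V_i$ has a leading factor, and there is $C>0$ with $\|\rho_i(\gamma)\|\leq C\max_W\|\rho_W(\gamma)\|$ for all $\gamma\in\Gamma_0$, where $W$ ranges over the leading factors of $V_i$.
\item[(H)] $\rho_i(\Gamma)$ contains a hyperbolic isometry, and if $\rho_i$ is focal then the Gromov products $(\rho_i(\gamma)o\,|\,\rho_i(\gamma)^{-1}o)_o$, $\gamma\in\Gamma$, are bounded.
\end{itemize}
For each local field $k$ that occurs, let $G_k$ be the Zariski closure of the image of $\Gamma$ in $\prod_{k_i=k}\PGL(V_i)$. Set
\[
D_k:=\dim G_k\qquad\text{and}\qquad N:=\sum_kD_k+3\ngen+\nlin .
\]

\begin{teo}\label{thm:main}
For any semigroup $\Gamma$, any finite family $(\rho_i)_{i\in I}$ as above, and any adapted subsemigroup of index $q$, the following are equivalent:
\begin{enumerate}
\item the family has the AMS property;
\item each $\rho_i$ has the AMS property on its own;
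\item condition \textup{(L)} holds for all $i\in I_1$ and condition \textup{(H)} holds for all $i\in I_2$.
\end{enumerate}
When they hold, one can take $\#S\leq q(N+1)$ in Definition~\ref{def:AMS}, for all $r_0\geq r\geq\eps>0$.
\end{teo}

Under the hypotheses of Fact~\ref{fact:KP}, conditions (L) and (H) are automatic, and we may take for $\Gamma_0$ the set of elements that flip no lineal action. So $q=1$ if there are no flips, and in all cases
\begin{equation}\label{eq:KPbound}
\#S\leq q\Big(1+\sum_{i\in I_1}\big((\dim V_i)^2-1\big)+3\ngen+\nlin\Big).
\end{equation}
The theorem is much stronger than \eqref{eq:KPbound} when $G_{\RR}$ is small. For instance, for a Zariski-dense subsemigroup of $\mathrm{SL}_2(\RR)$, four elements suffice for any finite list of nontrivial symmetric powers.

\begin{teo}\label{thm:sharp}
Let $\Gamma$ be a direct product of finitely many groups from the following list, each with its indicated representation:
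\begin{enumerate}[(a)]
\item $\GL(V)$ acting on $V$, over any local field;
\item a connected complex algebraic subgroup of $\GL(V)$ acting irreducibly on $V$;
\item the subgroup of $\GL_\ell(k)$, $\ell\geq2$, generated by the diagonal matrices and an $\ell$-cycle;
\item $\PGL_2(\RR)$ acting on the hyperbolic plane;
\item $\ZZ$ or the infinite dihedral group, acting on $\RR$ in the standard way.
\end{enumerate}
Let $\Gamma_0$ consist of the elements that are diagonal in the factors \textup{(c)} and translations in the factors \textup{(e)}. Then $\Gamma_0$ is adapted and the AMS property holds. For any $r>0$ and any small enough $\eps$, every set $S$ as in Definition~\ref{def:AMS} has at least $q(N+1)$ elements.
\end{teo}

Thus the bound of Theorem~\ref{thm:main} is attained for every value of $q$, and \eqref{eq:KPbound} is attained for all values of the $\dim V_i$, $\ngen$ and $\nlin$. Particular semigroups may of course admit smaller sets.

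\begin{ex}
An irreducible representation containing a proximal element has the AMS property on its own (Remark~\ref{rem:irred}). Hence \emph{irreducible} may replace \emph{strongly irreducible} in Fact~\ref{fact:KP}.
\end{ex}

\begin{ex}
The semigroup of increasing affine contractions of $\RR$ preserving $[-1,1]$ acts on $\RR^2$ by bounded triangular matrices, and its action on the hyperbolic plane is focal. These actions satisfy (L) and (H), so they can be added to any family with the AMS property. By contrast, a focal action of a \emph{group} never satisfies (H), by Lemma~\ref{lem:focal}.
\end{ex}

\begin{remark}\label{rem:CW}
Suppose we add $n'$ focal actions violating (H) to a family with the AMS property, and only ask that $\gamma s$ be hyperbolic in these. Our proof then gives $\#S\leq q(N+n'+1)$. This extends the result of \cite{CW} quoted above to semigroups, with a bound on $\#S$.
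\end{remark}

The proof shares with \cite{AMS,KP} the idea of inserting a high power of a simultaneously proximal element between elements in general position. The measures of Lemmas~\ref{lem:measure-lin} and~\ref{lem:measure-hyp} are variants of the Schottky sets and measures of random walk theory (see \cite{Go,Pe}). We combine them by convolution, as one does to prove that the Solecki submeasure is subadditive (see \cite{Ba}). Busemann quasimorphisms were used for a similar purpose in \cite{CW}. The bound on $\#S$ comes from two further arguments. In hyperbolic spaces we use cross-ratios. In the linear case we use a dimension count, modeled on Abhyankar's inequality \cite{Ab}, which handles both failures of transversality and ties between leading factors.

\subsection{Control of lengths with few elements}

For an isometry $g$ of $M$, write $|g|=d(o,go)$ and $|g|_\infty=\lim_n|g^n|/n$. Benoist \cite{Be} used the AMS property to compare Cartan and Jordan projections, and \cite{KP} does so simultaneously with lengths. For Zariski-dense representations we obtain the following quantitative form.

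\begin{cor}\label{cor:lengths}
Let $H$ be a connected real reductive algebraic group with center $Z$, Cartan projection $\mu$ and Jordan projection $\lambda$. Let $\rho:\Gamma\to H(\RR)$ have Zariski-dense image. Let $(\rho_i)_{i\in I_2}$ satisfy \textup{(H)}, and let $q$ be the index of the subsemigroup that flips no lineal action. Then there are $C>0$ and $S\subset\Gamma$ with
\[
\#S\leq q\,\big(\dim(H/Z)+3\ngen+\nlin+1\big)
\]
such that each $\gamma\in\Gamma$ admits $s\in S$ with $\|\lambda(\rho(\gamma s))-\mu(\rho(\gamma))\|\leq C$ and $\big||\rho_i(\gamma s)|_\infty-|\rho_i(\gamma)|\big|\leq C$ for all $i\in I_2$.
\end{cor}

\subsection{Organization of the paper}

Sections~\ref{sec:lin} and~\ref{sec:hyp} deal with one representation at a time and prove that (L) and (H) are necessary. Section~\ref{sec:prox} produces a simultaneously proximal element, and Section~\ref{sec:position} puts translates of its fixed points in general position. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} and Corollary~\ref{cor:lengths} in Section~\ref{sec:sharp}.

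\section{The linear setting}\label{sec:lin}

We write $\spr$ for the spectral radius, and $w\otimes\psi$ for the endomorphism $v\mapsto\psi(v)w$. Its norm is $\|w\|\|\psi\|$, and $d([w],\PP(\ker\psi))=|\psi(w)|/(\|w\|\|\psi\|)$. If $g$ is proximal with top eigenvalue $\lambda$, then $\lambda^{-n}g^n$ converges to the projector $p_g$ onto $x_g^+$ along $X_g^-$. In dimension one, every invertible element is regarded as proximal.

\subsection{Recognizing $(r,\eps)$-proximality}

The following is standard; compare \cite[\S2.2]{Be}.

\begin{lema}\label{lem:crit-lin}
\begin{enumerate}
\item Let $0<\eps\leq r\leq c/4$. There is $\eta>0$ such that $g\in\GL(V)$ is $(r,\eps)$-proximal as soon as $\spr(g)\geq c\|g\|$ and $g$ is within $\eta\|g\|$ of an endomorphism of rank $\leq1$.
\item For each $r>0$ there is $C_r$ such that any $(r,\eps)$-proximal $g$ with top eigenvalue $\lambda$ satisfies $\|p_g\|\leq C_r$, $\|g-\lambda p_g\|\leq C_r\eps|\lambda|$ and $\|g\|\leq C_r|\lambda|$.
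\end{enumerate}
\end{lema}

\begin{proof}
(1) Otherwise, after rescaling and extracting, some sequence of counterexamples $g_n$ converges to a map $w\otimes\psi$ of norm $1$ and spectral radius $\geq c$. For large $n$ the element $g_n$ is proximal, with $x_{g_n}^+\to[w]$ and $X_{g_n}^-\to\PP(\ker\psi)$. These limits are at distance $\geq c\geq4r$. For large $n$ we also have $\|g_nv\|\geq\eps\|v\|/4$ whenever $[v]\in B_{g_n}^\eps$. So the Lipschitz constant of $g_n$ on this set is at most $16\eps^{-2}\|{\wedge^2g_n}\|$, which tends to $0$. The set contains the fixed point $x_{g_n}^+$ and has diameter $\leq1$. Hence $g_n$ is $(r,\eps)$-proximal for large $n$, a contradiction.

(2) We have $\|p_g\|=1/d(x_g^+,X_g^-)\leq1/(2r)$. Let $v$ and $w$ be unit vectors above $x_g^+$ and $X_g^-$. Then $[v+w]\in B_g^\eps$, so
\[
2r\|gw\|\leq\|v\wedge gw\|\leq\eps\|\lambda v+gw\|\leq\eps|\lambda|+r\|gw\|.
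\]
Thus $\|gw\|\leq\eps|\lambda|/r$, and the estimates follow since $g-\lambda p_g=g(1-p_g)$.
\end{proof}

\begin{remark}\label{rem:irred}
Suppose that $\Gamma\subset\GL(V)$ is irreducible and contains a proximal element $b$. The maps $gp_bh$, $g,h\in\Gamma$, span $\End(V)$; choose a basis among them. There is $c>0$ such that every $\gamma$ satisfies $|\tr(\gamma gp_bh)|\geq c\|\gamma\|$ for some member of the basis. By Lemma~\ref{lem:crit-lin}(1), the corresponding elements $gb^nh$, with $n$ large, give the AMS property. This is the argument of \cite{AMS}.
\end{remark}

\subsection{Necessity of condition (L)}

Let $\cA_i$ be the linear span of $\rho_i(\Gamma_0)$. It is an algebra preserving the composition series of $V_i$, so each factor $\rho_W$ extends to an algebra homomorphism $\cA_i\to\End(W)$. It contains the projector of every proximal element of $\rho_i(\Gamma_0)$.

\begin{prop}\label{prop:nec-lin}
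If $i\in I_1$ and $\rho_i$ has the AMS property, then it satisfies \textup{(L)}.
\end{prop}

\begin{proof}
Fix $r=\eps=r_0$ and a corresponding set $S$. Given $\gamma\in\Gamma_0$, choose $s\in S$ such that $g=\gamma s$ has $(r,\eps)$-proximal image, with top eigenvalue $\lambda$ and projector $p$. Both $g^q$ and $sg^{q-1}$ belong to $\Gamma_0$. Let $W$ be the factor in which $g^q$ has the eigenvalue $\lambda^q$; it is leading. We have $p\in\cA_i$, and $\rho_{W'}(p)=0$ for every other factor $W'$. The endomorphism
\[
x:=\rho_i(s)p=\lambda^{1-q}\rho_i(sg^{q-1})p
\]
therefore lies in $\cA_i$ and vanishes in every factor other than $W$. Consequently
\[
\lambda=\tr(\rho_i(\gamma)x)=\tr(\rho_W(\gamma)\rho_W(x)).
\]
By Lemma~\ref{lem:crit-lin}(2) and the finiteness of $S$, the norm of $x$ is bounded independently of $\gamma$. The same lemma gives $\|\rho_i(\gamma)\|\leq C|\lambda|\leq C'\|\rho_W(\gamma)\|$, with constants independent of $\gamma$.
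\end{proof}

\subsection{A measure that avoids hyperplanes}

\begin{lema}\label{lem:measure-lin}
Let $\rho_W:\Gamma\to\GL(W)$ be strongly irreducible, with a proximal element in its image. For any $\eta>0$ there are $c>0$ and a finitely supported probability measure $\nu$ on $\Gamma$ such that
\[
\nu\{t:|\tr(x\rho_W(t))|<c\|x\|\}\leq\eta\qquad\text{for all }x\in\End(W).
\]
\end{lema}

\begin{proof}
We drop $\rho_W$ from the notation. Let $\ell=\dim W$, and let $b\in\Gamma$ be proximal, with top eigenvalue $\lambda$ and projector $v\otimes\phi$. The spans of the irreducible components of the Zariski closure of $\Gamma v$ are permuted by $\Gamma$. By strong irreducibility, $\Gamma v$ is therefore not contained in a finite union of proper subspaces. The same holds for $\phi\Gamma\subset W^*$.

So for any $m$ we can choose $g_1,\dots,g_m,h_1,\dots,h_m\in\Gamma$ such that any $\ell$ of the vectors $g_jv$, and any $\ell$ of the forms $\phi h_l$, are independent. If $x\neq0$, at most $2(\ell-1)m$ of the $m^2$ numbers $\phi(h_lxg_jv)$ vanish. By compactness there is $c'>0$ such that, for every $x$, at most $2(\ell-1)m$ of them have absolute value $<c'\|x\|$. Now $\lambda^{-n}\tr(xg_jb^nh_l)\to\phi(h_lxg_jv)$ uniformly for $\|x\|=1$. Take $m$ large, then $n$ large, and let $\nu$ be the law of $g_jb^nh_l$ for a uniformly distributed pair $(j,l)$.
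\end{proof}

\section{The Gromov hyperbolic setting}\label{sec:hyp}

\subsection{Preliminaries}

We use the basic theory as presented in \cite[Ch.\,3 and 6]{DSU}. Gromov products are based at $o$ and extended to $\overline M=M\cup\bd M$. In this section $O(1)$ denotes a quantity bounded in terms of $M$ only. There is $\delta>0$ such that
\begin{equation}\label{eq:G}
(x|z)\geq\min\{(x|y),(y|z)\}-\delta\qquad\text{for all }x,y,z\in\overline M.
\end{equation}
Applying this twice gives
\begin{equation}\label{eq:U}
(x|x')>(x|y)+\delta\quad\Longrightarrow\quad|(x'|y)-(x|y)|\leq\delta .
\end{equation}
A sequence $(x_n)$ tends to $\xi\in\bd M$ if and only if $(x_n|\xi)\to\infty$. The Bourdon metric is at most $1$ and is comparable to $e^{-\tau(x|y)}$ for some $\tau>0$. For $g\in\Isom(M)$ and $x,y\in\overline M$ we have $0\leq(x|go)\leq|g|$ and
\begin{align}
(gx|gy)&=(x|y)+|g|-(x|g^{-1}o)-(y|g^{-1}o)+O(1),\label{eq:B}\\
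(gx|go)&=|g|-(x|g^{-1}o)+O(1).\label{eq:B0}
\end{align}
These identities are exact for points of $M$ and follow for boundary points by passing to the limit. An isometry $g$ is hyperbolic if and only if $|g|_\infty>0$. We then write $g^+$ and $g^-$ for its attracting and repelling points. Finally we set
\[
\theta(g):=(go|g^{-1}o)=|g|-|g^2|/2 .
\]
In the rest of the section, $\Gamma$ is a semigroup acting on $M$ by isometries.

\subsection{Recognizing $(r,\eps)$-proximality}

\begin{lema}\label{lem:crit-hyp}
\begin{enumerate}
\item We have $|g|_\infty\geq|g|-2\theta(g)-2\delta$. For each $C$ there is $r_0>0$ such that, if $r_0\geq r\geq\eps>0$, every $g$ with $\theta(g)\leq C$ and $|g|$ large enough in terms of $C,\eps$ is $(r,\eps)$-proximal.
\item If $g$ fixes $\xi\in\bd M$, then $(\xi|g^{\pm1}o)\geq\theta(g)/2-O(1)$. If $g$ also fixes $\zeta\in\bd M$, then $\theta(g)\leq2(\xi|\zeta)+O(1)$. In particular, $\theta$ is bounded in terms of $r$ on $(r,\eps)$-proximal elements.
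\end{enumerate}
\end{lema}

\begin{proof}
(1) We may assume $|g|>2\theta(g)+2\delta$. We show by induction that $(g^no|g^{-1}o)\leq\theta(g)+\delta$ for $n\geq1$. If this holds for $n$, then
\[
(g^{n+1}o|go)=|g|-(g^no|g^{-1}o)\geq|g|-\theta(g)-\delta>\theta(g)+\delta,
\]
and \eqref{eq:U} gives it for $n+1$. It follows that $|g^{n+1}|\geq|g^n|+|g|-2\theta(g)-2\delta$, which proves the first assertion. It also follows, by symmetry, that $(g^\pm|g^{\pm1}o)\geq|g|-\theta(g)-O(1)$.

Suppose now that $\theta(g)\leq C$ and $|g|$ is large. By \eqref{eq:U} we have $(g^+|g^-)\leq C+2\delta$, which determines $r_0$. Also by \eqref{eq:U}, the product $(x|g^{-1}o)$ is bounded in terms of $\eps$ for $x\in B_g^\eps$. By \eqref{eq:B}, the Lipschitz constant of $g$ on $B_g^\eps$ is then at most $\eps$ once $|g|$ is large. This set contains $g^+$ and has diameter $\leq1$, so $g$ is $(r,\eps)$-proximal.

(2) By \eqref{eq:B0} we have $(\xi|go)+(\xi|g^{-1}o)=|g|+O(1)$, and $|g|\geq\theta(g)$. So one of the two terms is at least $\theta(g)/2-O(1)$. By \eqref{eq:G}, so is the other. The remaining assertions follow from \eqref{eq:G}.
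\end{proof}

\subsection{Actions with a global fixed point}

\begin{prop}\label{prop:nec-hyp}
If the action of $\Gamma$ on $M$ has the AMS property, then it satisfies \textup{(H)}.
\end{prop}

\begin{proof}
There is clearly a hyperbolic element. Suppose that $\Gamma$ fixes $\xi\in\bd M$ and that $\theta(\gamma_n)\to\infty$. By Lemma~\ref{lem:crit-hyp}(2) we have $\gamma_n^{\pm1}o\to\xi$. For each $s\in\Gamma$ we get $\gamma_nso\to\xi$ and $s^{-1}\gamma_n^{-1}o\to\xi$, hence $\theta(\gamma_ns)\to\infty$. By the same lemma, no finite set $S$ can work.
\end{proof}

For isometries $g$ fixing $\xi\in\bd M$, set $\beta(g):=(\xi|go)-(\xi|g^{-1}o)$. By \eqref{eq:B0}, we have $\beta(g)=d(o,x)-d(go,x)+O(1)$ for $x\in M$ close enough to $\xi$. Hence $\beta(gh)=\beta(g)+\beta(h)+O(1)$: this is the Busemann quasimorphism (see \cite{CCMT}). From \eqref{eq:B0} and \eqref{eq:G} we also get
\begin{equation}\label{eq:beta}
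|\beta(g)|\leq|g|\leq|\beta(g)|+2\theta(g)+O(1).
\end{equation}
The homogenization $\bar\beta(g)=\lim\beta(g^n)/n$ equals $\beta(g)+O(1)$. It is nonzero exactly when $g$ is hyperbolic.

\begin{lema}\label{lem:focal}
Suppose that the action is focal and satisfies \textup{(H)}, and let $a\in\Gamma$ be hyperbolic. Then $\inf_{\gamma\in\Gamma}|\beta(\gamma a^L)|\to\infty$ as $L\to+\infty$.
\end{lema}

\begin{proof}
Otherwise $\beta(\gamma_na^{L_n})$ is bounded for some $\gamma_n\in\Gamma$ and $L_n\to+\infty$. Let $t$ be an element of $\Gamma$ or the identity. By the quasimorphism property, \eqref{eq:beta} and (H), the sequences $|\gamma_nta^{L_n}|$ and $|a^{L_n}t\gamma_n|$ are bounded. Therefore $\gamma_n^{-1}o\to ta^+$ and $\gamma_no\to t^{-1}a^-$. These limits do not depend on $t$, so $\Gamma$ fixes both $a^+$ and $a^-$, a contradiction.
\end{proof}

\subsection{Actions of general type}

\begin{lema}\label{lem:measure-hyp}
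Suppose that the action is of general type. For any $\eta>0$ there are $C>0$ and a finitely supported probability measure $\nu$ on $\Gamma$ such that $\nu\{t:(tx|y)>C\}\leq\eta$ for all $x,y\in\overline M$.
\end{lema}

\begin{proof}
Let $b\in\Gamma$ be hyperbolic and let $m\geq2/\eta$. All orbits of $\Gamma$ and of $\Gamma^{-1}$ in $\bd M$ are infinite. So we can choose $g_j,h_j\in\Gamma$, $1\leq j\leq m$, with the points $g_jb^+$ pairwise distinct and the points $h_j^{-1}b^-$ pairwise distinct. Let $t_j=g_jb^nh_j$. As $n\to\infty$ we have $|t_j|\to\infty$, while $(t_jo|t_lo)$ and $(t_j^{-1}o|t_l^{-1}o)$ stay below some constant $C_0$ for $j\neq l$.

Given $x$ and $y$, by \eqref{eq:G} all but at most two indices satisfy $(x|t_j^{-1}o)\leq C_0+\delta$ and $(y|t_jo)\leq C_0+\delta$. For these indices, \eqref{eq:B0} and \eqref{eq:U} give $(t_jx|y)\leq C_0+2\delta$, provided $n$ was chosen large enough. Take for $\nu$ the law of $t_j$ for uniformly distributed $j$.
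\end{proof}

The next lemma accounts for the coefficient $3$ in $N$.

\begin{lema}\label{lem:three}
There is $A>0$, depending only on $M$, with the following property. Let $\xi^\pm$ and $x_1^\pm,\dots,x_m^\pm$ be points of $\bd M$ such that the numbers $u_j^\pm:=(x_j^\pm|\xi^\pm)$ are finite and
\begin{equation}\label{eq:spacing}
u_{j+1}^-\geq u_j^-+A,\qquad u_{j+1}^+-u_{j+1}^-\geq u_j^+-u_j^-+A\qquad(1\leq j<m).
\end{equation}
Then there is $C>0$ such that, for every $g\in\Isom(M)$, all but at most three indices $j$ satisfy
\begin{equation}\label{eq:good}
(x_j^+|g^{-1}o)\leq C\qquad\text{and}\qquad(gx_j^+|x_j^-)\leq C.
\end{equation}
\end{lema}

\begin{proof}
Take $A>\delta$. By \eqref{eq:U} we have $|(x_j^\pm|x_l^\pm)-u_j^\pm|\leq\delta$ for $j<l$. Let $C_0$ bound all these Gromov products. Consider the cross-ratio
\[
[y_1,y_2,y_3,y_4]=(y_1|y_2)+(y_3|y_4)-(y_1|y_3)-(y_2|y_4).
\]
By \eqref{eq:B} it is invariant under isometries up to $O(1)$. For $j_1<j_2<j_3<j_4$ we have
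\[
[x_{j_1}^\pm,x_{j_2}^\pm,x_{j_3}^\pm,x_{j_4}^\pm]=u_{j_3}^\pm-u_{j_2}^\pm+O(1).
\]
Fix $g$, and call $j$ \emph{matched} if $(gx_j^+|x_j^-)>C_0+2\delta$. If $j\neq l$ are matched, then \eqref{eq:U} gives $|(gx_j^+|gx_l^+)-(x_j^-|x_l^-)|\leq2\delta$. Four matched indices would thus give $u_{j_3}^+-u_{j_2}^+=u_{j_3}^--u_{j_2}^-+O(1)$, which contradicts \eqref{eq:spacing} if $A$ is large. So at most three indices are matched.

By \eqref{eq:B0} we can choose $C\geq C_0+2\delta$ such that $|g|>C$ and $(x|g^{-1}o)\leq C_0+\delta$ imply $(gx|go)>C_0+2\delta$. If $|g|\leq C$, then every unmatched index satisfies \eqref{eq:good}. Suppose $|g|>C$. By \eqref{eq:G}, at most one index has $(x_j^+|g^{-1}o)>C_0+\delta$. Any other matched index has $(go|x_j^-)>C_0+\delta$, and this too happens at most once. In this case there are at most two exceptions.
\end{proof}

\begin{lema}\label{lem:product}
Let $g_n,s_n\in\Isom(M)$ and $x^\pm\in\bd M$. Suppose that $s_n^{\pm1}o\to x^\pm$, and that $(x^+|g_n^{-1}o)\leq C$ and $(g_nx^+|x^-)\leq C$ for all $n$. Then $|g_ns_n|\to\infty$, and $\theta(g_ns_n)\leq C+2\delta$ for large $n$.
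\end{lema}

\begin{proof}
By \eqref{eq:U} we have $(s_no|g_n^{-1}o)\leq C+\delta$ for large $n$. Hence $|g_ns_n|\geq|s_n|-2C-2\delta\to\infty$. By \eqref{eq:B} we get $(g_ns_no|g_nx^+)\to\infty$. By \eqref{eq:B0} we get $(s_n^{-1}g_n^{-1}o|s_n^{-1}o)\to\infty$, hence $(s_n^{-1}g_n^{-1}o|x^-)\to\infty$. Now apply \eqref{eq:U} twice.
\end{proof}

\section{A simultaneously proximal element}\label{sec:prox}

\subsection{Passing to an adapted subsemigroup}

\begin{lema}\label{lem:adapted}
Let $\Gamma_0$ be the kernel of a homomorphism from $\Gamma$ onto a finite group. Restriction to $\Gamma_0$ preserves strong irreducibility, the existence of proximal elements, and the type of an action on a hyperbolic space. Moreover, $\Gamma_0$ can be chosen to be adapted.
\end{lema}

\begin{proof}
If $q$ is the order of the group, then $\gamma^q\in\Gamma_0$ for all $\gamma$; this takes care of proximal elements. Let $T\subset\Gamma$ be a set of representatives of the fibers. For each $\gamma$ there is $t\in T$ with $t\gamma\in\Gamma_0$. If $F$ is a finite $\Gamma_0$-invariant set of subspaces or of boundary points, this gives $\gamma F=t^{-1}F$. So $F$ lies in a finite $\Gamma$-invariant set, and the first assertion follows.

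For $i\in I_1$, the Zariski closure $H_i$ of $\rho_i(\Gamma)$ is a group \cite[Lem.\,6.15]{BQ}. Consider the homomorphism recording the class of $\gamma$ in each $H_i/H_i^0$ and its action on the invariant pair of each lineal action. Its image is a finite group; let $\Gamma_0$ be its kernel. The Zariski closure of $\rho_i(\Gamma_0)$ has finite index in $H_i$, so it is $H_i^0$. Irreducible representations of a connected group are strongly irreducible, so $\Gamma_0$ is adapted.
\end{proof}

Until the end of Section~\ref{subsec:allbutN} we work in the following setting.

\begin{setting}\label{setting}
The semigroup $\Gamma=\Gamma_0$ is adapted, and conditions \textup{(L)} and \textup{(H)} hold. We denote by $\cW$ the set of leading factors of all the $V_i$, and write $\|\gamma\|_W=\|\rho_W(\gamma)\|$. Two distinct leading factors $W,W'$ of the same $V_i$ are called \emph{rivals}; we set $\Delta_{W,W'}(\gamma)=\log(\|\gamma\|_W/\|\gamma\|_{W'})$. For each lineal or focal $\rho_i$, we let $\beta_i$ be the Busemann quasimorphism at a global fixed point.
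\end{setting}

We omit $\rho_i$ from the notation when working in a given $M_i$, and we let $\Gamma^1$ be $\Gamma$ with an identity adjoined. For each leading factor $W$ of $V_i$, fix $b_W\in\Gamma$ as in the definition of leading factors. Let $\kappa_W$ be the top eigenvalue of $\rho_i(b_W)$ and $p_W\in\cA_i$ its projector.

\subsection{Meeting finitely many transversality conditions}

\begin{lema}\label{lem:test}
For any $K\geq1$ there are $c>0$ and a finite set $F\subset\Gamma$ such that any $K$ conditions of the following two kinds are satisfied by a common element $f\in F$:
\begin{enumerate}[(i)]
\item $|\tr(x\rho_W(f))|\geq c\|x\|$, where $W\in\cW$ and $x\in\End(W)$;
\item $(fx|y)\leq1/c$, where $\rho_i$ is of general type and $x,y\in\overline{M_i}$.
\end{enumerate}
\end{lema}

For $x=w\otimes\psi$, condition (i) reads $|\psi(\rho_W(f)w)|\geq c\|\psi\|\|w\|$. For boundary points, condition (ii) implies $fx\neq y$.

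\begin{proof}
Take $\eta<1/K$. Lemmas~\ref{lem:measure-lin} and~\ref{lem:measure-hyp} give one measure for each $W\in\cW$ and one for each action of general type. Let $\nu$ be their convolution, in any order, and let $F$ be its support.

Consider one of the $K$ conditions. Write a $\nu$-random element as $f=t'tt''$, where $t$ is the factor attached to the relevant $W$ or $i$. Then $t$ is independent of $(t',t'')$, which ranges over a finite set. We have
\[
\tr(x\rho_W(f))=\tr\big(\rho_W(t'')x\rho_W(t')\cdot\rho_W(t)\big),
\]
and $\|\rho_W(t'')x\rho_W(t')\|$ is uniformly comparable to $\|x\|$. Similarly, by \eqref{eq:B}, the product $(fx|y)$ differs from $(t(t''x)|t'^{-1}y)$ by a uniformly bounded amount. So for a small enough $c$, independent of the condition, it fails with probability at most $\eta$. Since $K\eta<1$, the lemma follows.
\end{proof}

\subsection{Pure elements}

An element may be close to rank one in a leading factor $W$ without being so in $V_i$. The following notion will let us pass from $W$ to $V_i$.

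\begin{defi}
Let $W$ be a leading factor of $V_i$. An element $z\in\Gamma$ is \emph{$\eta$-pure for $W$} if $z=z'b_W^Lz''$ for some $z',z''\in\Gamma^1$ and $L\geq1$ such that
\begin{equation}\label{eq:pure}
\|z'\|_W\;\|\rho_i(b_W^L)-\kappa_W^Lp_W\|\;\|z''\|_W\leq\eta\|z\|_W .
\end{equation}
\end{defi}

In that case $\rho_W(z)$ is within $C\eta\|z\|_W$ of a map of rank one, where $C$ is the norm of $\rho_W:\cA_i\to\End(W)$.

\begin{lema}\label{lem:large}
For any $R\geq1$ there is $z\in\Gamma$ meeting all of the following requirements:
\begin{enumerate}[(a)]
\item $z$ is $R^{-1}$-pure for $W$, for each $W\in\cW$;
\item $|\Delta_{W,W'}(z)|\geq R$, for each pair of rivals;
\item $|\rho_i(z)|\geq R$, for each $\rho_i$ of general type;
\item $|\beta_i(z)|\geq R$, for each lineal or focal $\rho_i$.
\end{enumerate}
\end{lema}

\begin{proof}
This is a finite list of requirements, each depending on a level $R$. Each one is clearly \emph{stable}: given $t\in\Gamma^1$ and $R$, there is $R'$ such that if $z$ meets it at level $R'$, then $zt$ and $tz$ meet it at level $R$. We claim that each one is also \emph{attainable}: given $R$, there is a finite set $E\subset\Gamma^1$ such that for every $z\in\Gamma$ some element of $zE$ meets it at level $R$.

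For (c) and (d), take $E=\{1,b^L\}$ with $\rho_i(b)$ hyperbolic and $L$ large. For (a) and (b), let $w\in W$ be a unit eigenvector of $\rho_W(b_W)$ for $\kappa_W$. Let $c$ and $F$ be given by Lemma~\ref{lem:test} for $K=1$. For any $z$ there is $f\in F$ with $\|\rho_W(zf)w\|\geq c\|z\|_W$, and so
\[
\|zfb_W^L\|_W\geq c|\kappa_W|^L\|z\|_W .
\]
On the other hand, $\|\rho_i(b_W^L)-\kappa_W^Lp_W\|$ and $\|b_W^L\|_{W'}$ are $o(|\kappa_W|^L)$. Hence, for $L$ large independently of $z$, the element $zfb_W^L$ is $R^{-1}$-pure for $W$ and $\Delta_{W,W'}(zfb_W^L)\geq\Delta_{W,W'}(z)+2R$. Thus $E=\{1\}\cup Fb_W^L$ works.

We conclude by induction on the length of the list. Given $R$, choose $E$ for the last requirement. Then choose $z$ meeting the others at a level so high that all elements of $zE$ meet them at level $R$.
\end{proof}

\begin{prop}\label{prop:a}
There is $a\in\Gamma$ such that $\rho_i(a)$ is hyperbolic for all $i\in I_2$ and $\rho_W(a)$ is proximal for all $W\in\cW$, with top eigenvalues $\lambda_W$ satisfying $|\lambda_W|\neq|\lambda_{W'}|$ for all rivals $W,W'$.
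\end{prop}

\begin{proof}
Let $c$ and $F$ be given by Lemma~\ref{lem:test} for $K=\#\cW+\ngen+1$, and let $z$ be given by Lemma~\ref{lem:large}. Choose $f\in F$ with $|\tr\rho_W(zf)|\geq c\|z\|_W$ for all $W$, and with $(fzo|z^{-1}o)\leq1/c$ in each action of general type. Set $a=zf$. All constants below are independent of $R$.

The quantities $\spr\rho_W(a)$, $\|a\|_W$ and $\|z\|_W$ are comparable. For large $R$, requirement (a) and Lemma~\ref{lem:crit-lin}(1) show that $\rho_W(a)$ is proximal, and (b) shows that $|\lambda_W|\neq|\lambda_{W'}|$. In an action of general type, $\theta(a)=(zfo|f^{-1}z^{-1}o)$ differs from $(fzo|z^{-1}o)$ by a bounded amount. So $a$ is hyperbolic there for large $R$, by (c) and Lemma~\ref{lem:crit-hyp}(1). In the remaining actions, (d) gives $\bar\beta_i(a)\neq0$.
\end{proof}

We fix such an element $a$, and write $v_W\otimes\phi_W=\lim_n\lambda_W^{-n}\rho_W(a^n)$.

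\begin{lema}\label{lem:z}
There is $c_1>0$ such that for every $\eta>0$ some $z\in\Gamma$ has the following properties. For all $W\in\cW$, it is $\eta$-pure for $W$ and $|\phi_W(\rho_W(z)v_W)|\geq c_1\|z\|_W$. In each action of general type, $za^+\neq a^-$.
\end{lema}

\begin{proof}
Keep $c$ and $F$ from the previous proof, and let $z_0$ be given by Lemma~\ref{lem:large}. Choose $f\in F$ with $\|\rho_W(z_0f)v_W\|\geq c\|z_0\|_W\|v_W\|$ for all $W$. Then choose $f'\in F$ with
\[
|\phi_W(\rho_W(f'z_0f)v_W)|\geq c\|\phi_W\|\|\rho_W(z_0f)v_W\|
\]
for all $W$, and with $f'z_0fa^+\neq a^-$ in each action of general type. Since $F$ is fixed, $z=f'z_0f$ works for $R$ large, with $c_1$ independent of $R$.
\end{proof}

\section{Elements in general position}\label{sec:position}

\subsection{Ties lower the dimension}

For each field $k$, let $\cW_k$ be the set of leading factors over $k$, and let $X_k=\prod_{W\in\cW_k}\PP(\End(W))$. Each $\gamma\in\Gamma$ defines a point $[\gamma]\in X_k$. We regard $X_k$ as a set of $k$-points. Limits refer to its compact topology; dimensions and irreducible components refer to its Zariski topology. A set of negative dimension is empty.

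For $e\geq0$, consider the limits of convergent sequences $[\gamma_n]$ for which there are $e$ pairs of rivals in $\cW_k$ whose functions $\Delta_1,\dots,\Delta_e$ satisfy
\begin{equation}\label{eq:speeds}
|\Delta_l(\gamma_n)|\to\infty\quad(1\leq l\leq e),\qquad\Delta_l(\gamma_n)/\Delta_{l+1}(\gamma_n)\to0\quad(1\leq l<e).
\end{equation}
Let $Y_{k,e}\subset X_k$ be the Zariski closure of the set of these limits.

\begin{lema}\label{lem:dim}
We have $\dim Y_{k,e}\leq D_k-e$.
\end{lema}

\begin{proof}
The sets $Y_{k,e}$ decrease with $e$, so we may assume $e\leq D_k+1$. Fix a basis of each $W$. Let $[\gamma_n]\to\pi$ satisfy \eqref{eq:speeds}. After extracting, there is for each $W$ a matrix entry $m_W$ that has maximal absolute value among the entries of $\rho_W(\gamma_n)$, for all $n$. There are finitely many choices for these entries and for the pairs of rivals, so it suffices to treat one choice.

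The conditions $m_W\neq0$ define an affine chart of $X_k$ containing $\pi$. Its coordinates are the other entries of each $W$ divided by $m_W$. For the $l$-th pair $(W,W')$, let $f_l=m_W/m_{W'}$. Then $\log|f_l(\gamma_n)|-\Delta_l(\gamma_n)$ is bounded. Since rivals are factors of the same $V_i$, the $f_l$ and the coordinates are regular functions on the open subset of $G_k$ where no $m_W$ vanishes. Any $D_k+1$ such functions satisfy a nontrivial polynomial relation. So for each set $T$ of $D_k+1-e$ coordinates, we can fix a relation
\[
\sum_{\alpha}P_{T,\alpha}\,f_1^{\alpha_1}\cdots f_e^{\alpha_e}=0 .
\]
Here $\alpha$ ranges over a nonempty finite set of multi-indices, and the $P_{T,\alpha}$ are nonzero polynomials in the coordinates belonging to $T$. The relation does not depend on $(\gamma_n)$.

Evaluate it at $\gamma_n$. By \eqref{eq:speeds}, the absolute value of the ratio of two distinct monomials in the $f_l$ tends to $0$ or $\infty$. If no $P_{T,\alpha}$ vanished at $\pi$, one term would dominate all the others, which is impossible. Hence $\pi$ is a zero of the nonzero polynomial $\prod_\alpha P_{T,\alpha}$, for every $T$. On the common zero set of these polynomials, no $D_k+1-e$ coordinates are algebraically independent. So this set has dimension at most $D_k-e$.
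\end{proof}

\subsection{Choosing the translates}

For $\pi\in X_k$, we write $\pi_W\in\End(W)$ for a representative of norm $1$ of its $W$-component.

\begin{prop}\label{prop:position}
For any $m\geq1$ there are $g_1,h_1,\dots,g_m,h_m\in\Gamma$ and $c_2>0$ with the following properties.
\begin{enumerate}
\item For all $k$, $e$ and $\pi\in Y_{k,e}$, all but at most $D_k-e$ indices $j$ satisfy
\begin{equation}\label{eq:transv}
|\phi_W(\rho_W(h_j)\,\pi_W\,\rho_W(g_j)v_W)|\geq c_2\qquad\text{for all }W\in\cW_k.
\end{equation}
\item In each action of general type, the points $x_j^+=g_ja^+$, $x_j^-=h_j^{-1}a^-$ and $\xi^\pm=a^\pm$ satisfy the hypotheses of Lemma~\ref{lem:three}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z_{k,j}\subset X_k$ be the Zariski closed set where the left side of \eqref{eq:transv} vanishes for some $W\in\cW_k$. We choose the pairs $(g_j,h_j)$ one after the other, so that (2) holds and
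\begin{equation}\label{eq:cut}
\dim\Big(Y_{k,e}\cap\bigcap_{l\in T}Z_{k,l}\Big)\leq D_k-e-\#T
\end{equation}
for all $k$, $e$ and all sets $T$ of indices already treated. For $T=\emptyset$ this is Lemma~\ref{lem:dim}.

At step $j$, pick a point in each irreducible component of each nonempty set in \eqref{eq:cut}. This gives finitely many points $\pi$. To preserve \eqref{eq:cut}, it is enough that none of them lie in the corresponding $Z_{k,j}$.

We look for $h_j$ in the form $fa^L$. For each chosen $\pi$ and each $W\in\cW_k$ we require $\phi_W\circ\rho_W(fa^L)\circ\pi_W\neq0$. In each action of general type we require $f^{-1}a^-\notin\{a^+,a^-\}$. These requirements follow from conditions on $f$ as in Lemma~\ref{lem:test}, whose number does not depend on $L$. So for every $L$ they are met by some $f$ in a fixed finite set. As $L\to\infty$, the point $x_j^-=a^{-L}f^{-1}a^-$ tends to $a^-$ and remains different from it. Thus $u_j^-$ is finite and can be made as large as we wish, in all actions of general type at once.

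Next we look for $g_j$ in the form $a^Lf$. We require that the nonzero forms $\phi_W\circ\rho_W(h_j)\circ\pi_W\circ\rho_W(a^L)$ not vanish at $\rho_W(f)v_W$, and that $fa^+\notin\{a^+,a^-\}$. In the same way, this can be achieved with $u_j^+$ finite and as large as we wish. So we can ensure \eqref{eq:spacing}, and the induction is complete.

If $\#T=D_k-e+1$, the set in \eqref{eq:cut} is empty. The maximum over $j\in T$ of the minimum over $W$ of the left side of \eqref{eq:transv} is then a positive continuous function on the compact set $Y_{k,e}$. This gives $c_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{At most $N$ exceptions}\label{subsec:allbutN}

We prove a stronger statement.

\begin{teo}\label{thm:allbutN}
In Setting~\ref{setting}, let $m\geq1$. There is $r_0>0$ such that, whenever $r_0\geq r\geq\eps>0$, there are $s_1,\dots,s_m\in\Gamma$ with the following property: for each $\gamma\in\Gamma$, all but at most $N$ indices $j$ are such that $\rho_i(\gamma s_j)$ is $(r,\eps)$-proximal for all $i\in I$.
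\end{teo}

\begin{proof}
Fix $g_j,h_j$ as in Proposition~\ref{prop:position}. Let $\eta>0$, let $z$ be given by Lemma~\ref{lem:z}, and set
\[
s_{j,n}:=g_j\,a^{n^j}z\,a^{n^j}h_j\qquad(1\leq j\leq m,\ n\geq1).
\]

\noindent\textbf{Claim.} \emph{There are $c_3,C_3>0$, independent of $\eta$ and $z$, with the following property. For any sequence $(\gamma_n)$ in $\Gamma$, there are an infinite set of integers $n$ and a set of at most $N$ excluded indices such that, for any other index $j$, the elements $y_n=\gamma_ns_{j,n}$ satisfy the following along this set:}
\begin{itemize}
\item \emph{for $i\in I_1$, we have $\spr\rho_i(y_n)\geq c_3\|\rho_i(y_n)\|$, and $\rho_i(y_n)$ is within $C_3\eta\|\rho_i(y_n)\|$ of a map of rank one;}
\item \emph{for $i\in I_2$, we have $\theta(\rho_i(y_n))\leq C_3$ and $|\rho_i(y_n)|\to\infty$.}
\end{itemize}

The Claim implies the theorem. Indeed, choose $r_0\leq c_3/4$ such that Lemma~\ref{lem:crit-hyp}(1) applies with $C=C_3$ in each $M_i$. Given $r_0\geq r\geq\eps>0$, choose $\eta$ so small that Lemma~\ref{lem:crit-lin}(1) applies with $C_3\eta$ in each $V_i$. If $(s_{1,n},\dots,s_{m,n})$ failed for every $n$, we would get elements $\gamma_n$ with more than $N$ exceptions each, contradicting the Claim.

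We now prove the Claim. We pass to subsequences freely, keeping the original index $n$.

\smallskip
$\bullet$ \textbf{Step 1: excluding at most $D_k$ indices for the field $k$.}
We may assume that $[\gamma_n]\to\pi\in X_k$, and that $\Delta_{W,W'}(\gamma_n)/n^j$ converges in $[-\infty,+\infty]$ for each $j$ and each pair of rivals in $\cW_k$. Call $j$ a \emph{tie} if this limit is finite and nonzero for some pair. If there are $e$ ties, the corresponding pairs satisfy \eqref{eq:speeds}, so $\pi\in Y_{k,e}$. We exclude the $e$ ties and the indices that violate \eqref{eq:transv}. By Proposition~\ref{prop:position}(1), this makes at most $e+(D_k-e)=D_k$ indices.

\smallskip
$\bullet$ \textbf{Step 2: the linear estimates.}
Let $j$ be an index not excluded in Step~1, and let $i\in I_1$ with $k_i=k$. For each leading factor $W$ of $V_i$, set $\Lambda_{W,n}=\|\gamma_n\|_W|\lambda_W|^{2n^j}$. For rivals we have
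\[
\log\frac{\Lambda_{W,n}}{\Lambda_{W',n}}=n^j\Big(\frac{\Delta_{W,W'}(\gamma_n)}{n^j}+2\log\frac{|\lambda_W|}{|\lambda_{W'}|}\Big).
\]
This tends to $\pm\infty$, because $j$ is not a tie and $|\lambda_W|\neq|\lambda_{W'}|$. So there is a leading factor $W$ of $V_i$ such that $\Lambda_{W',n}=o(\Lambda_{W,n})$ for all its rivals $W'$. Write
\[
\Lambda_n=\Lambda_{W,n},\qquad\sigma_n=\gamma_ng_ja^{n^j},\qquad\tau_n=a^{n^j}h_j,
\]
so that $y_n=\sigma_nz\tau_n$. The constants $C,C_1,C_2$ below do not depend on $\eta$, $z$ or $(\gamma_n)$.

For $t\in\Gamma$ and any leading factor $W'$ of $V_i$, we have $\|\sigma_nt\tau_n\|_{W'}\leq C\Lambda_{W',n}\|t\|_{W'}$. Condition (L) therefore gives
\begin{equation}\label{eq:upper}
\limsup_n\Lambda_n^{-1}\|\rho_i(\sigma_nt\tau_n)\|\leq C_1\|t\|_W\qquad\text{for every }t\in\Gamma.
\end{equation}
Write $z=z'b_W^Lz''$ as in \eqref{eq:pure}. Apply \eqref{eq:upper} to $t=z't_0z''$, where $\rho_i(t_0)$ runs through a fixed basis of $\cA_i$ taken from $\rho_i(\Gamma)$. By linearity,
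\[
\limsup_n\Lambda_n^{-1}\|\rho_i(\sigma_nz')\,x\,\rho_i(z''\tau_n)\|\leq C_2\|z'\|_W\|x\|\|z''\|_W\qquad\text{for every }x\in\cA_i.
\]
Take $x=\rho_i(b_W^L)-\kappa_W^Lp_W$ and use \eqref{eq:pure}. The maps $P_n=\kappa_W^L\rho_i(\sigma_nz')\,p_W\,\rho_i(z''\tau_n)$ have rank one, and
\begin{equation}\label{eq:rankone}
\limsup_n\Lambda_n^{-1}\|\rho_i(y_n)-P_n\|\leq C_2\eta\|z\|_W .
\end{equation}
Finally, by Lemma~\ref{lem:z} and \eqref{eq:transv},
\begin{equation}\label{eq:lower}
\lim_n\frac{|\tr\rho_W(y_n)|}{\Lambda_n}=|\phi_W(\rho_W(z)v_W)|\cdot|\phi_W(\rho_W(h_j)\pi_W\rho_W(g_j)v_W)|\geq c_1c_2\|z\|_W .
\end{equation}
We have $\|\rho_i(y_n)\|\geq\spr\rho_i(y_n)\geq|\tr\rho_W(y_n)|/\dim W$. So the linear part of the Claim follows from \eqref{eq:upper} with $t=z$, \eqref{eq:rankone} and \eqref{eq:lower}.

\smallskip
$\bullet$ \textbf{Step 3: at most three indices for an action of general type.}
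Since $za^+\neq a^-$, the product $(za^Lo|a^{-L}o)$ stays bounded as $L\to\infty$. By \eqref{eq:B0} we get $a^Lza^Lo\to a^+$, and likewise $(a^Lza^L)^{-1}o\to a^-$. Hence $s_{j,n}^{\pm1}o\to x_j^\pm$. Apply Lemma~\ref{lem:three} to $g=\gamma_n$; its constant does not depend on $z$. We may assume that the set of at most three exceptions is independent of $n$, and we exclude it. For the other indices, Lemma~\ref{lem:product} gives what we need.

\smallskip
$\bullet$ \textbf{Step 4: at most one index for a lineal action, none for a focal one.}
Here $\theta$ is bounded on all of $\Gamma$, by Lemma~\ref{lem:crit-hyp}(2) in the lineal case and by (H) in the focal case. By \eqref{eq:beta}, it is enough to have $|\beta_i(y_n)|\to\infty$. Up to an error bounded in $n$, both $\beta_i(\gamma_ns_{j,n})$ and $\beta_i(\gamma_na^{2n^j})$ are equal to $\beta_i(\gamma_n)+2n^j\bar\beta_i(a)$. We may assume that for each $j$ this quantity is bounded or tends to $\pm\infty$. Since $\bar\beta_i(a)\neq0$, it is bounded for at most one $j$, which we exclude. In the focal case there is no such $j$, by Lemma~\ref{lem:focal}.

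\smallskip
In total we have excluded at most $\sum_kD_k+3\ngen+\nlin=N$ indices.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is given by Propositions~\ref{prop:nec-lin} and~\ref{prop:nec-hyp}. Assume (3). By Lemma~\ref{lem:adapted}, the semigroup $\Gamma_0$ is as in Setting~\ref{setting}, and passing to it does not increase $N$. Apply Theorem~\ref{thm:allbutN} to $\Gamma_0$ with $m=N+1$. Choose $T\subset\Gamma$ with $q$ elements such that $\gamma T$ meets $\Gamma_0$ for every $\gamma\in\Gamma$. Then $S=\{ts_j:t\in T,\ 1\leq j\leq N+1\}$ is as required.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:CW}]
In Sections~\ref{sec:prox} to~\ref{sec:proof}, the boundedness of $\theta$ for focal actions is used only in Step~4. Without it, that step still gives $|\beta_i(y_n)|\to\infty$ for all but at most one $j$. Then $\bar\beta_i(y_n)\neq0$ for large $n$, so $\rho_i(y_n)$ is hyperbolic.
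\end{proof}

\section{Optimality, and control of lengths}\label{sec:sharp}

\subsection{Proof of Theorem~\ref{thm:sharp}}

It is immediate that $\Gamma_0$ is adapted and that (H) holds. Condition (L) holds as well: in case (b) the highest weight has multiplicity one, so there is a proximal element, and in case (c) every coordinate line is a leading factor. We have $N=\sum_iN_i$, where $N_i$ is the dimension of the image in $\PGL(V_i)$ in cases (a)--(c), is $3$ in case (d), and is $1$ in case (e).

An element that is proximal in every factor lies in $\Gamma_0$. Indeed, reflections of $\RR$ are not hyperbolic, and in case (c) the characteristic polynomial of a nondiagonal element is a product of polynomials $X^n-c$ with $n\geq2$.

Suppose $\#S<q(N+1)$. Some coset of $\Gamma_0$ contains at most $N$ elements of $S$. If $\gamma$ lies in the inverse coset, only these elements can make $\gamma s$ proximal in every factor. Split them into sets $S_i$ with $\#S_i\leq N_i$. It suffices to find, for each $i$, an element $\gamma_i$ of the $i$-th group, in the prescribed coset, such that $\gamma_i\rho_i(s)$ is $(r,\eps)$-proximal for no $s\in S_i$. In case (e), take $\gamma_i=\rho_i(s)^{-1}$ if $S_i=\{s\}$.

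In cases (a)--(c), the closure of the prescribed coset in $\PP(\End(V_i))$ is either a projective subspace of dimension $N_i$ or a complex projective variety of dimension $N_i$. In both cases it meets any $N_i$ hyperplanes. So it contains a point $[\pi]$ with $\tr(\pi\rho_i(s))=0$ for all $s\in S_i$. By Lemma~\ref{lem:crit-lin}(2), if $\eps$ is small in terms of $r$, then $|\tr g|/\|g\|$ is bounded below on $(r,\eps)$-proximal elements. So any $\gamma_i$ projectively close enough to $\pi$ will do.

In case (d), lift the elements $\rho_i(s)$ to matrices and choose a nonzero real $2\times2$ matrix $\pi$ with $\tr(\pi\rho_i(s))=0$ for all $s\in S_i$. If $\pi$ is invertible, take $\gamma_i=\pi$; each $\gamma_i\rho_i(s)$ is then an involution, hence not hyperbolic. Otherwise each $\pi\rho_i(s)$ is nonzero and has square zero. With the standard basepoint we have $|g|=\log(\|g\|^2/|\det g|)$, hence $\theta(g)=\log(\|g\|^2/\|g^2\|)$. So $\theta(\gamma_i\rho_i(s))\to\infty$ as $\gamma_i\to\pi$, and we conclude by Lemma~\ref{lem:crit-hyp}(2). \qed

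\subsection{Proof of Corollary~\ref{cor:lengths}}

We use the usual passage to projective spaces, as in \cite{Be} and \cite[\S7]{KP}. For each simple restricted root $\alpha$ of $H$ there is an irreducible proximal representation $\tau_\alpha$ whose highest weight $\chi_\alpha$ is a positive multiple of the fundamental weight on the semisimple part. For a suitable Euclidean norm we have $\log\|\tau_\alpha(g)\|=\chi_\alpha(\mu(g))$ and $\log\spr\tau_\alpha(g)=\chi_\alpha(\lambda(g))$. By Zariski density, $\tau_\alpha\circ\rho$ is strongly irreducible and its image contains a proximal element (see \cite{GM,BQ}). The center acts by scalars, so $D_\RR\leq\dim(H/Z)$.

Apply Theorem~\ref{thm:main} to the $\tau_\alpha\circ\rho$ and the $\rho_i$, with $r=\eps=r_0$. Given $\gamma$, let $s\in S$ be as in Definition~\ref{def:AMS}, and put $g=\rho(\gamma s)$. By Lemma~\ref{lem:crit-lin}(2), each $\chi_\alpha(\mu(g)-\lambda(g))$ is uniformly bounded. The vector $\mu(g)-\lambda(g)$ lies in the semisimple part of the Cartan subspace, on which the $\chi_\alpha$ form a system of coordinates. So it is uniformly bounded. By Lemma~\ref{lem:crit-hyp}, so is $|\rho_i(\gamma s)|-|\rho_i(\gamma s)|_\infty$. Finally, since $S$ is finite, replacing $\gamma s$ by $\gamma$ changes Cartan projections and displacements by a bounded amount. \qed

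\end{document}
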